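# A Short Proof of the Generic Transformation for MDS Codes With Small Sub-packetization Level and Near-Optimal Repair Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract**—Li, Liu, and Tang showed that an MDS array code with the optimal repair bandwidth can be lengthened at will by repeating the block columns of its parity-check matrix and rescaling the blocks. The sub-packetization level is unchanged, and the repair bandwidth stays near optimal. The substance of their theorem is that the scaling coefficients can be chosen to give the MDS property, which they prove by expanding determinants and applying the Combinatorial Nullstellensatz. We give a short, self-contained proof with the same field size. The coefficients are chosen one at a time, and each only has to avoid the eigenvalues of matrices that are already known. No determinants or multivariate polynomials are needed. The proof is also a deterministic construction, and it lowers the field size required in one of the original applications.

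## I. Introduction

Distributed storage systems commonly protect a file with an $(n,k)$ maximum distance separable (MDS) array code. Each of $n$ nodes holds $N$ symbols of a finite field $\mathbf F_q$, and any $k$ nodes determine the file. The number $N$ is the *sub-packetization level*, and the number of symbols downloaded to rebuild one failed node is the *repair bandwidth*. With $r=n-k$, Dimakis *et al.* [1] proved that a repair from the $n-1$ surviving nodes has bandwidth at least

$$\gamma^*=(n-1)\frac{N}{r}.\tag{1}$$

Many high-rate codes attain (1), for example those in [2]–[4]. However, a linear code that does so must have $N$ exponential in $k/r$ [5]. This has led to codes that give up a little bandwidth in return for a small $N$. Tamo *et al.* [6] obtained such codes by duplicating the nodes of the zigzag code. Rawat *et al.* [7] gave two further constructions, one of which uses rescaled blocks of a short code that attains (1).

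Li, Liu, and Tang [8] developed duplication into a generic transformation. It starts from a base code of length $n'$ that attains (1), repeats its block columns until the length is $n$, and multiplies every block by a nonzero coefficient. Their main result [8, Theorems 1 and 2] states that if the blocks are nonsingular and

$$q>N\binom{n-1}{r-1}+1,\tag{2}$$

then the coefficients can be chosen so that the new code is MDS. It also gives the exact repair bandwidth, which is at most $(1+\frac{r-1}{n'})\gamma^*$. The transformation was later applied to other base codes [9], [10].

The repair claim is immediate, and the work lies in the MDS property. The proof in [8] treats the $rn$ coefficients as indeterminates and locates a term in each of $\binom nr$ determinants by repeated Laplace expansion. It then multiplies the determinants and invokes the Combinatorial Nullstellensatz [11]. The closest earlier arguments, due to Cadambe *et al.* [12, Appendix A] and Wang *et al.* [3], follow the same plan for particular codes.

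In this paper, we prove the main result of [8] in full from a single fact: a matrix of order $N$ has at most $N$ eigenvalues. We order the coefficients so that, when one is reached, each set of $r$ nodes that it completes forbids only the eigenvalues of one known matrix. Condition (2) then says that a nonzero value is left. Greedy choice is classical for scalar codes. It goes back to Varshamov [13], and Hutchinson *et al.* [14] apply it entry by entry to superregular matrices. Our elimination step is the usual Schur complement. What we add is that these two devices give the block theorem of [8] directly, with no loss in field size.

Section II fixes the notation. Section III describes the transformation and contains the whole proof. Section IV gives two applications, on which the proof does not depend. Section V compares the proof with earlier ones, and Section VI concludes.

## II. Preliminaries

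We write $[a,b)=\{a,\ldots,b-1\}$, and $j\%n'$ for the remainder of $j$ modulo $n'$.

### A. $(n,k)$ MDS codes

Let $r=n-k\ge 2$. Node $j$ stores a column vector $\mathbf f_j\in\mathbf F_q^N$, subject to

$$\sum_{j=0}^{n-1}A_{t,j}\mathbf f_j=\mathbf 0,\qquad t\in[0,r),\tag{3}$$

where each block $A_{t,j}$ is a square matrix of order $N$. The code is MDS when any $r$ block columns of the parity-check matrix $(A_{t,j})$ form a nonsingular matrix, that is, when any $r$ nodes can be solved for from the other $k$.

### B. Repair

We use the repair model of [8]. Node $i$ has *select matrices* $S_{i,t}$ of size $N/r\times N$ and *repair matrices* $R_{i,j}$ of full row rank, and it downloads $R_{i,j}\mathbf f_j$ from each node $j\ne i$. Two conditions are required.

- **R1.** The rows of the matrices $S_{i,t}A_{t,i}$, $t\in[0,r)$, together span $\mathbf F_q^N$.
- **R2.** For all $j\ne i$ and $t\in[0,r)$, the row space of $S_{i,t}A_{t,j}$ lies in that of $R_{i,j}$.

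To repair node $i$, multiply the $t$-th equation of (3) by $S_{i,t}$. By R2, the terms with $j\ne i$ can be computed from the downloads, and by R1 the remaining terms determine $\mathbf f_i$. The repair bandwidth is $\gamma_i=\sum_{j\ne i}\operatorname{rank}R_{i,j}$. It equals $\gamma^*$ when every $R_{i,j}$ has rank $N/r$.

## III. The Generic Transformation

The transformation of [8] has two steps.

**Step 1. Choose the base code.** Take a code of length $n'>r$ over $\mathbf F_q$ with parity-check matrix $(A'_{t,j})_{t\in[0,r),\,j\in[0,n')}$. Its select matrices $S'_{i,t}$ and repair matrices $R'_{i,j}$ must satisfy R1 and R2, with every $R'_{i,j}$ of rank $N/r$. In [8] the base code is also assumed to be MDS, but we will not need this.

**Step 2. Repeat and rescale.** Let $n\ge n'$ and write $\bar j=j\%n'$. Given nonzero coefficients $x_{t,j}\in\mathbf F_q$, define a code of length $n$ by

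$$A_{t,j}=x_{t,j}A'_{t,\bar j},\qquad S_{i,t}=S'_{\bar i,t},\qquad R_{i,j}=\begin{cases}R'_{\bar i,\bar j},&\bar j\ne\bar i,\\ I_N,&\bar j=\bar i.\end{cases}\tag{4}$$

The next lemma is the only tool needed for the MDS property.

**Lemma 1.** *Let $M$ and $B$ be nonsingular matrices over $\mathbf F_q$, with $B$ of order $N$, and let $U,V$ be matrices of matching sizes. Then*

$$\begin{pmatrix}M&U\\ V&xB\end{pmatrix}\tag{5}$$

*is singular for at most $N$ values $x\in\mathbf F_q$, each of which is an eigenvalue of $W=B^{-1}VM^{-1}U$.*

*Proof.* Suppose that $M\mathbf y+U\mathbf z=\mathbf 0$ and $V\mathbf y+xB\mathbf z=\mathbf 0$, with $\mathbf y,\mathbf z$ not both zero. The first equation gives $\mathbf y=-M^{-1}U\mathbf z$, so $\mathbf z\neq\mathbf 0$. The second then reads $W\mathbf z=x\mathbf z$, and $W$ has order $N$. ∎

**Theorem 1.** *Let $1\le r\le n$, and let $B_{t,j}$, $t\in[0,r)$, $j\in[0,n)$, be any nonsingular matrices of order $N$ over $\mathbf F_q$. If $q>N\binom{n-1}{r-1}+1$, then there are nonzero $x_{t,j}\in\mathbf F_q$ such that any $r$ block columns of $(x_{t,j}B_{t,j})$ form a nonsingular matrix.*

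*In particular, taking $B_{t,j}=A'_{t,\bar j}$, the code (4) can be made MDS whenever (2) holds and all blocks of the base code are nonsingular.*

*Proof.* We use induction on $r$. For $r=1$, take every coefficient equal to $1$. Let $r\ge2$. Since $\binom{n-2}{r-2}\le\binom{n-1}{r-1}$, the induction hypothesis supplies the coefficients in the first $r-1$ block rows of the first $n-1$ block columns. Set $x_{t,n-1}=1$ for $t<r-1$. It remains to fill in the last block row, which we do from left to right.

When $x=x_{r-1,j}$ is reached, consider any $r$ block columns of which column $j$ is the rightmost. They form a matrix (5) with $B=B_{r-1,j}$. Here $M,U,V$ are already fixed, and $M$ is nonsingular by the induction hypothesis. By Lemma 1, this set of columns rules out at most $N$ values of $x$. There are $\binom{j}{r-1}\le\binom{n-1}{r-1}$ such sets, so fewer than $q-1$ values are ruled out in total. Give $x$ any other nonzero value.

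Every set of $r$ block columns becomes nonsingular when its rightmost member is reached, and it is not altered afterwards. ∎

**Remark 1.** The proof is a deterministic construction that never revises a choice. It computes the eigenvalues in $\mathbf F_q$ of $\sum_{\rho=2}^{r}\binom{k+\rho}{\rho}<\binom{n+1}{r}$ matrices $W$. For comparison, checking the MDS property of a given code directly takes $\binom nr$ rank tests.

**Remark 2.** The factor $N$ in (2) serves only to bound the number of eigenvalues of $W$, and each $W$ is computed from at most $r$ block columns. Suppose that every such $W$ has at most $D$ distinct eigenvalues in $\mathbf F_q$, whatever coefficients were chosen earlier. Then the same proof works for $q>D\binom{n-1}{r-1}+1$.

The repair property holds for every choice of coefficients. The argument is that of [8], phrased in terms of row spaces.

**Theorem 2.** *For any nonzero coefficients, every node $i$ of the code (4) satisfies R1 and R2, and*

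$$\gamma_i=\Big(1+\frac{(s_i-1)(r-1)}{n-1}\Big)\gamma^*,\qquad s_i=\begin{cases}\lceil n/n'\rceil,&\bar i<n\%n',\\ \lfloor n/n'\rfloor,&\text{otherwise}.\end{cases}\tag{6}$$

*In particular, $\gamma_i\le(1+\frac{r-1}{n'})\gamma^*$.*

*Proof.* The matrix $S_{i,t}A_{t,j}$ is a nonzero multiple of $S'_{\bar i,t}A'_{t,\bar j}$, so the two have the same row space. Hence R1 is inherited from the base code, and so is R2 when $\bar j\ne\bar i$. When $\bar j=\bar i$, R2 holds because $R_{i,j}=I_N$.

Exactly $s_i$ nodes are congruent to $i$ modulo $n'$. Thus $s_i-1$ helpers send $N$ symbols each, and the other $n-s_i$ send $N/r$ each, which sums to (6). The last claim follows from $s_i-1\le(n-1)/n'$. ∎

This completes the proof of [8, Theorems 1 and 2].

## IV. MDS Code Constructions From the Transformation

For $N=r^m$, identify $\mathbf F_q^N$ with the $m$-fold tensor power of $\mathbf F_q^r$. For a matrix $X$ with $r$ columns and $g\in[0,m)$, let $X^{(g)}=I_{r^g}\otimes X\otimes I_{r^{m-1-g}}$, which applies $X$ to factor $g$.

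### A. The long code over a smaller field

The code $\mathcal C_4$ of [8] uses the blocks of the long code of Wang *et al.* [3], which we write in the tensor form of [5]. Let $\mathbf u_0,\ldots,\mathbf u_{r-1}$ be the standard row basis of $\mathbf F_q^r$, and let $\mathbf u_r=-(\mathbf u_0+\cdots+\mathbf u_{r-1})$. Any $r$ of these $r+1$ vectors form a basis.

Let $q>r$ and $n'=(r+1)m$. For $i=vm+g$ with $v\in[0,r+1)$ and $g\in[0,m)$, define a matrix $T_i$ by $\mathbf u_wT_i=\lambda_{i,w}\mathbf u_w$ for $w\ne v$, where the $r$ values $\lambda_{i,w}$ are distinct and nonzero. Put

$$A'_{t,i}=(T_i^t)^{(g)},\qquad S'_{i,t}=R'_{i,j}=\mathbf u_v^{(g)}.\tag{7}$$

The following result is [8, Theorem 11] with the factor $N$ in the field size replaced by $\min\{N,r^r\}$.

**Theorem 3.** *Let $N=r^m$ and $n\ge n'=(r+1)m$. If $q>\min\{N,r^r\}\binom{n-1}{r-1}+1$, then the transformation applied to (7) yields an $(n,n-r)$ MDS code over $\mathbf F_q$ with repair bandwidth (6).*

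*Proof.* We first check Step 1 for node $i=vm+g$. The vectors $\mathbf u_vT_i^t=-\sum_{w\ne v}\lambda_{i,w}^t\mathbf u_w$, $t\in[0,r)$, have a Vandermonde coefficient matrix, so they form a basis. This gives R1.

Now let $j\ne i$. If $j\equiv i\pmod m$, then $\mathbf u_v$ is a left eigenvector of $T_j$. Otherwise $T_j$ acts on a factor other than $g$. In both cases, right multiplication by $A'_{t,j}$ preserves the row space of $\mathbf u_v^{(g)}$, which gives R2. So Theorem 2 applies.

All blocks in (7) are nonsingular. The blocks in any $r$ columns of (4) act trivially outside some $h=\min\{m,r\}$ factors. Listing these factors first conjugates all those blocks by one permutation matrix and brings each to the form $X\otimes I$, with $X$ of order $r^h$. A matrix $W$ computed from them then has the same form, so it has at most $r^h=\min\{N,r^r\}$ distinct eigenvalues. Remark 2 gives the MDS property. ∎

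For example, when $r=3$, $m=6$, and $n=48$, the requirement drops from $q>788050$ to $q>29188$. In the special case $n=n'$, explicit codes with the same $N$ over fields of size $O_r(n)$ are known [4].

### B. Explicit coefficients for the Ye–Barg codes

The small field sizes in [8, Theorems 4 and 7] were established through case analyses. Both follow from one observation.

**Theorem 4.** *Let $A'_{t,j}=(A'_j)^t$, where the $A'_j$ commute and $(A'_j)^r=\mu_jI$ with $\mu_j\ne0$. Let $x_{t,j}=x_j^t$ with $x_j\neq0$. Suppose that for all $i\ne j$, either $x_i^r\mu_{\bar i}\ne x_j^r\mu_{\bar j}$, or $\bar i=\bar j$ and $x_i\ne x_j$. Then the code (4) is MDS.*

*Proof.* Put $A_j=x_jA'_{\bar j}$. In the first case, $A_i-A_j$ is a factor of $A_i^r-A_j^r$, which is a nonzero multiple of $I$. In the second case, it is a nonzero multiple of $A'_{\bar j}$. Either way, $A_i-A_j$ is nonsingular.

The rest is the block Vandermonde lemma of [2], whose proof we include. Let $|J|=r$ and $\sum_{i\in J}A_i^t\mathbf f_i=\mathbf 0$ for $t\in[0,r)$. Fix $j\in J$ and expand $\prod_{l\in J\setminus\{j\}}(zI-A_l)=\sum_tC_tz^t$. Multiplying the $t$-th equation by $C_t$ and summing gives $\prod_{l\in J\setminus\{j\}}(A_j-A_l)\mathbf f_j=\mathbf 0$, so $\mathbf f_j=\mathbf 0$. ∎

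Let $c$ be a primitive element of $\mathbf F_q$. The two base codes below satisfy Step 1 by [2], and the coefficients are those of [8].

- **The code $\mathcal C_1$.** Here $N=r^{n'}$, $r\mid q-1$, $\delta=c^{(q-1)/r}$, and $A'_j=c^j\operatorname{diag}(1,\delta,\ldots,\delta^{r-1})^{(j)}$, so $\mu_j=c^{rj}$. For $j=zrn'+vn'+\bar j$ with $v\in[0,r)$, take $x_j=c^{zn'}\delta^v$. Then $x_j^r\mu_{\bar j}=c^{r(zn'+\bar j)}$, and nodes with the same $z$ and $\bar j$ have different $x_j$. So $q>r\big(1+\max_j(zn'+\bar j)\big)$ suffices, which is the bound of [8, Theorem 4].

- **The code $\mathcal C_2$.** Here $N=r^{n'-1}$, $A'_{n'-1}=I$, and $A'_j=P_j^{(j)}$ for $j<n'-1$, where $P_j$ is the cyclic shift of order $r$ with one of its ones replaced by $c^{j+1}$. Thus $\mu_j=c^{(j+1)\%n'}$. For $j=un'+\bar j$, take $x_j=c^{u\lceil n'/r\rceil}$. The exponents $ur\lceil n'/r\rceil+(\bar j+1)\%n'$ of $x_j^r\mu_{\bar j}$ are distinct. So $q>r\lceil n'/r\rceil(\lceil n/n'\rceil-1)+n'$ suffices, which is the bound of [8, Theorem 7].

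The other explicit assignments in [8] are separate from the generic theorem, and we do not revisit them.

## V. Comparisons

Table I lists the steps in the known proofs that rescaled nonsingular blocks give an MDS code. The first two were written for particular codes and a sufficiently large field.

**Table I. Proofs of the MDS property**

| Proof | One set of erased nodes | All sets together |
|---|---|---|
| Cadambe *et al.* [12] | Evaluate a determinant at a block diagonal point | Multiply the determinants; Schwartz–Zippel lemma |
| Wang *et al.* [3] | Find the leading term of a determinant | Multiply the determinants; Combinatorial Nullstellensatz |
| Li *et al.* [8] | Laplace expansion and induction | Multiply the determinants; count degrees; Combinatorial Nullstellensatz |
| Theorem 1 | Solve two block equations | Count the excluded values |

The present proof has the following features.

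- **It quotes no existence theorem.** The shortest route to (2) that we can assemble from earlier work combines the evaluation in [12], the degree count in [8], and the lemma that a nonzero polynomial cannot vanish on a large grid [11]. That lemma is itself proved by an induction on the variables. Theorem 1 runs one induction directly on the matrices. It replaces the lemma, and it removes the determinants, the proof that they are nonzero, their product, and the degree count.

- **It produces the coefficients.** Each value is certified as soon as it is chosen, from the values before it.

- **It responds to the structure of the base code.** Repeated eigenvalues are counted only once, which gives Theorem 3 with no new argument for the MDS property.

For an arbitrary base code, our field size is the same as in [8], and it still grows like $n^{r-1}$ for fixed $r$ and $N$.

## VI. Conclusion

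We proved the generic transformation theorem of Li, Liu, and Tang at full strength by choosing the scaling coefficients one at a time, each outside a short list of eigenvalues. The proof uses only elementary linear algebra, constructs the code, and reduces the field size for the long code when $N>r^r$. We leave open whether the exponent $r-1$ in the field size can be lowered for every base code.
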